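\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Explicit bounds for threefolds of general type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\n}[2]{[\tfrac{#1}{#2}]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
J.~A.~Chen and M.~Chen proved that a complex projective 3-fold of general type has birational $m$-canonical maps for $m\geq 73$ and canonical volume at least $\frac1{2660}$, or at least $\frac1{420}$ if $\chi(\OO)\leq 1$. We give a short proof of these results and of the accompanying bounds on plurigenera. It can be checked entirely by hand.
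\end{abstract}
\maketitle

\section{\bf Introduction}

This note reproves the two main theorems of Chen and Chen \cite{CC2}. We obtain them in the following form, where $V$ is a smooth complex projective 3-fold of general type, $P_m$ is its $m$-th plurigenus and $\varphi_m$ is its $m$-canonical map.

\begin{thm}\label{main} The following hold for every such $V$.
\begin{itemize}
\item[(1)] $P_m>0$ whenever $m\geq 27$.
\item[(2)] $P_{24}\geq 2$, and there is a $k\leq 18$ with $P_k\geq 2$.
\item[(3)] $\varphi_m$ is birational whenever $m\geq 69$.
\item[(4)] $\Vol(V)\geq\frac1{2640}$.
\end{itemize}
\end{thm}

\begin{thm}\label{main1} Suppose in addition that $\chi(\OO_V)\leq 1$.
\begin{itemize}
\item[(1)] $\varphi_m$ is birational whenever $m\geq 40$.
\item[(2)] $\Vol(V)\geq\frac1{420}$. Equality holds exactly when $\chi(\OO_V)=1$, $P_2=0$ and a minimal model has basket $\{3\times\frac12,\frac37,\frac25,\frac14,\frac16\}$.
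\end{itemize}
\end{thm}

Here $\frac br$ stands for a point of type $\frac1r(1,-1,b)$. The constants in \cite[Theorem 1.1]{CC2} are $73$ and $\frac1{2660}$; for its equality clause see \ref{end}. The conditions $\chi=1$, $P_2=0$ in Theorem \ref{main1}(2) are implicit in \cite[Section 3]{CC2}. The bound $\frac1{420}$, also due to Zhu \cite{Zhu} when $\chi=1$, is attained by $X_{46}\subset\bP(4,5,6,7,23)$.

Better constants are known today: birationality for $m\geq57$ \cite{CC3,Ch}, non-vanishing for $m\geq24$ \cite{Zh}, and $\Vol\geq\frac1{420}$ for all $V$, by a computer-assisted proof \cite{BDY}. These works take the results of \cite{CC2} as input.

The proof in \cite{CC2} has two parts. One treats six types of fibration induced by a pluricanonical system. The other classifies the baskets with $\chi>1$ and $P_m\leq1$ for $m\leq12$, giving a table of 63 cases with their packings. We keep the two tools behind it, namely pencils and the packings of \cite{CC1}, but need neither the types nor the table.
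\begin{itemize}
\item We use an arbitrary pencil in $|kK|$, whatever the image of $\varphi_k$. A single estimate on its general member gives the volume bound for $k\leq14$, and both birationality statements as soon as $k\leq18$, respectively $k\leq10$.
\item We put Reid's formula in a closed form (Lemma \ref{RR}) and deduce an \emph{upper} bound \eqref{W} for the volume in terms of plurigenera. When there is no pencil with $k\leq14$, four short cases then leave five baskets, of which only one can be packed further.
\end{itemize}
No result of \cite{CC1,CC2} or of their sequels is assumed. Arguments borrowed from them are credited where they occur.

\section{\bf Technical preparation}

\begin{setup}{\bf Conventions.} Replace $V$ by a minimal model $X$, so that $\Vol(V)=K^3:=K_X^3>0$. Put $\chi=\chi(\OO_X)$ and
$$\delta=\min\{k\geq2: P_k\geq2\}.$$
We use without comment that $P_{a+b}\geq P_b$ if $P_a>0$. For linear systems, $\Lambda\succcurlyeq\Lambda'$ means that $\Lambda$ contains $\Lambda'$ plus a fixed effective divisor.
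\end{setup}

\begin{setup}\label{quoted}{\bf Quoted results.} We use Kawamata--Viehweg vanishing, which on a surface needs no normal crossing hypothesis. A minimal surface $S$ of general type has $\chi(\OO_S)>0$ and $P_2(S)\geq2$, the system $|4K_S|$ is free, and $q(S)=0$ if $K_S^2=1$ (see \cite{Bom}). We also need the following.

(a) (Kawamata \cite[Theorem A]{Ka}.) Let $S$ be a smooth prime divisor on a smooth projective variety $Y$. Suppose $K_Y+S\sim_\bQ A+E$ with $A$ ample, $E\geq0$ and $S\not\subset\operatorname{Supp}E$. Then $H^0(l(K_Y+S))\to H^0(lK_S)$ is onto for $l\geq2$.

(b) (Ma\c sek \cite{Ma}, Langer \cite[Theorem 0.1]{La}.) Let $L$ be a nef $\bQ$-divisor on a smooth projective surface $S$. Suppose $L^2>8$, and $L\cdot C\geq4$ for every curve $C$ through a very general point. Then $|K_S+\roundup L|$ is birational.

(c) (Reid \cite[10.3]{YPG}.) The basket $B$ of $X$ is a finite collection of reduced fractions $\frac br\in(0,\frac12]$. Put $\phi_m(\frac br)=\frac r2\{\frac{mb}r\}(1-\{\frac{mb}r\})$, where braces denote the fractional part. Then
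\begin{align}
K^3&=2P_2+6\chi-2\textstyle\sum_B\phi_1,\label{R1}\\
P_{m+1}-P_m&=\tfrac{m^2}2K^3-2\chi+\textstyle\sum_B\phi_m\qquad(m\geq2).\label{R2}
\end{align}

(d) (Miyaoka \cite[Corollary 6.7]{Mi}, with \cite[10.3]{YPG}.) $\sum_B(r-\frac1r)\geq24\chi$.
\end{setup}

The next observation is standard; compare \cite[Lemma 5.4]{BDY}.

\begin{lem}\label{gcd} If $P_a=0$, $P_{2a}>0$ and $P_{3a}>0$, then $P_{6a}\geq2$.
\end{lem}
\begin{proof} Take nonzero sections $s,t$ of degrees $2a,3a$. If $s^3$ and $t^2$ were proportional, the rational $a$-canonical form $t/s$ would have a regular square, and so be regular.
\end{proof}

\begin{setup}\label{pencil}{\bf Set up for a pencil.} Let $k\geq2$ satisfy $P_k\geq2$, and choose a pencil in $|kK_X|$. Let $\pi:X'\to X$ resolve $X$ and the pencil, with simple normal crossing exceptional divisor. A general member $M$ of the moving part is a disjoint union of smooth surfaces of general type with trivial normal bundle. Let $F$ be one of them, and $\sigma:F\to F_0$ the map to its minimal model. Put
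$$H=\pi^*K_X|_F,\qquad N=\sigma^*K_{F_0},\qquad L_n=K_F+\roundup{(n-k-1)H}.$$
Both $H$ and $N$ are nef and big. For $n\geq k+2$, vanishing gives a surjection
\begin{equation}\label{onto}
H^0(K_{X'}+\roundup{(n-k-1)\pi^*K_X}+M)\longrightarrow\bigoplus_{F\subset M}H^0(F,L_n).
\end{equation}
As $\roundup{j\pi^*K_X}\leq jK_{X'}$ for $j>0$, it follows that $|nK_{X'}||_F\succcurlyeq|L_n|$. Also, every section of $nK_{X'}$ comes from $\rounddown{n\pi^*K_X}$. Hence
\begin{equation}\label{mov}
|nK_{X'}||_F\succcurlyeq|G|\neq\emptyset\ \Longrightarrow\ nH\sim_\bQ\operatorname{Mov}|G|+(\text{effective}).
\end{equation}
\end{setup}

Part (i) below follows \cite[Lemma 2.1]{CC3}. The rounding argument in (iii) is that of \cite{CZ} and \cite[Lemma 2.2]{CC3}.

\begin{lem}\label{surf} Keep the notation of \ref{pencil}.
\begin{itemize}
\item[(i)] $(k+1)H\sim_\bQ N+(\text{effective})$, and $P_{2k+2}\geq2$.
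\item[(ii)] Let $G$ be a divisor on $F$ and $j>0$ an integer with $jN\equiv G+(\text{effective})$. For $n>(j+1)(k+1)$ there is a $\bQ$-divisor $Q\equiv(n-(j+1)(k+1))H$ with $L_n\geq K_F+G+\roundup Q$.
\item[(iii)] In (ii), let $G=C$ be a smooth irreducible nef curve, and put $d=\roundup Q\cdot C\geq Q\cdot C$. If $d\geq2$, then $nH\cdot C\geq\deg K_C+d$. If $d\geq3$, then $|K_F+C+\roundup Q|$ embeds $C$.
\end{itemize}
\end{lem}
\begin{proof} (i) Since $K_{X'}$ is big and $F$ is nef and general, \ref{quoted}(a) applies to $F\subset X'$. It gives $|l(k+1)K_{X'}||_F\succcurlyeq|lK_F|$ for $l\geq2$. Take $l=4$ and use \eqref{mov} for the first claim, and take $l=2$ for the second.

(ii) By (i), $j(k+1)H\equiv G+Z$ with $Z\geq0$. Take $Q=(n-k-1)H-G-Z$.

(iii) By vanishing, $|K_F+C+\roundup Q|$ restricts onto a complete system $|K_C+D|$ with $\deg D=d$. This is very ample if $d\geq3$. If $d\geq2$ it is free, so the fixed part of $|K_F+C+\roundup Q|$ misses $C$, and \eqref{mov} gives the inequality.
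\end{proof}

\begin{prop}\label{geo} Let $k\geq2$ and $P_k\geq2$.
\begin{itemize}
\item[(1)] $P_n\geq2$ for all $n\geq2k+2$.
\item[(2)] If $\chi\geq2$ and $P_a>0$ with $a\geq1$, then $P_{a+k+1}>0$.
\item[(3)] $kK^3\geq H^2\geq\dfrac6{(k+1)(5k+6)}$. If $k=14$, then $K^3\geq\frac1{2640}$.
\end{itemize}
\end{prop}
\begin{proof} (1) For any nef and big $\bQ$-divisor $Q$ on $F$, vanishing and Riemann--Roch give
\begin{equation}\label{two}
h^0(K_F+N+\roundup Q)=h^0(K_F+\roundup Q)+N^2+N\cdot\roundup Q\geq2.
\end{equation}
For $n>2k+2$, apply Lemma \ref{surf}(ii) with $G=N$, $j=1$, and then \eqref{onto}. The case $n=2k+2$ is Lemma \ref{surf}(i).

(2) (Compare \cite[Theorem 6.1]{Zh}.) Since $\chi\geq2$, there is a nonzero holomorphic 2-form on $X'$. If $p_g(F)=0$, then $q(F)=0$. The sequence $0\to\Omega_F^1\to\Omega^2_{X'}|_F\to\Omega^2_F\to0$ would then force the form to vanish along every general $F$. So $p_g(F)>0$. As $P_a>0$ and $F$ is general, $h^0(\roundup{aH})>0$. Thus $h^0(L_{a+k+1})>0$, and \eqref{onto} applies.

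(3) Put $\eta=H\cdot N>0$. Since $k\pi^*K_X\sim_\bQ F+(\text{effective})$, Lemma \ref{surf}(i) gives $kK^3\geq H^2\geq\eta/(k+1)$. Apply Lemma \ref{surf}(iii) to a general $C\in|4N|$, with $j=4$. Here $\deg K_C=20N^2$ and $d=4\roundup Q\cdot N\geq4$. Dividing by $4$, we get
$$n\eta\geq5+\roundup{(n-5k-5)\eta}\qquad(n>5k+5).$$
The choice $n=5k+6$ gives $\eta\geq6/(5k+6)$. For $k=14$ this implies $13\eta>1$, so $n=88$ gives $\eta\geq\frac7{88}$. Then $K^3\geq\eta/210\geq\frac1{2640}$.
\end{proof}

\begin{setup}{\bf Packings.} A reduced fraction $w=\frac br\in(0,1)$ has \emph{index} $r$. Its two \emph{parents} $w'=\frac{b'}{r'}$ and $w''=\frac{b''}{r''}$ in $[0,1]$ are determined by
$$(b,r)=(b',r')+(b'',r''),\qquad b''r'-b'r''=1.$$
Starting from $B$, replace each fraction of index $>n$ by its parents, and repeat until none is left. Call the result $B_n$; copies of $\frac01$ and $\frac11$ are not recorded. Let $[w]$ be the number of copies of $w$ in $B_r$. Thus $B_r$ arises from $B_{r-1}$ by \emph{packing} $w',w''$ into $w$ exactly $[w]$ times, for each $w$ of index $r$. This is a variant of the canonical sequence of \cite{CC1}.

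The multiplicity of $v$ in $B_n$, for $n$ at least the index of $v$, is $[v]$ minus the sum of $[w]$ over the children $w$ of $v$ of index $\leq n$. Hence
\begin{equation}\label{child}
[v]\geq\sum_{w\text{ a child of }v}[w]\qquad(0<v\leq\tfrac12).
\end{equation}
In particular $[v]=0$ forces $[w]=0$ for every descendant $w$ of $v$. Define
$$\kappa(w)=\frac1{rr'r''},\qquad c_w(m)=\sum_{\substack{x,y\geq1\\xr'+yr''=m}}\min(x,y).$$
We call $\kappa(w)$ the \emph{cost} of $w$.
\end{setup}

\begin{lem}\label{RR} One has $K^3=2P_2+6\chi-\sum_w\kappa(w)[w]$ and, for $m\geq2$,
\begin{equation}\label{closed}
\sum_wc_w(m)[w]=m^2(P_2+3\chi)-2\chi+P_m-P_{m+1}.
\end{equation}
\end{lem}
\begin{proof} As $\phi_m$ vanishes at $\frac01$ and $\frac11$, telescoping gives
$$\textstyle\sum_B\phi_m=\sum_w[w]\,\big(\phi_m(w)-\phi_m(w')-\phi_m(w'')\big).$$
We evaluate the difference in parentheses using
$$\phi_m(\tfrac br)=\frac{mb}2-\frac{m^2b^2}{2r}+\sum_{j\geq1}\max(mb-jr,0).$$
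The first term contributes $0$ and the second $m^2\kappa(w)/2$. Write $(j,m)=x(b',r')+y(b'',r'')$ with integers $x,y$, at least one of which is positive. The $j$-th summand contributes $\max(x-y,0)-\max(-y,0)-\max(x,0)$. This is $-\min(x,y)$ if $x,y\geq1$, and $0$ otherwise. So the difference is $m^2\kappa(w)/2-c_w(m)$. Substitute this in \eqref{R1} and \eqref{R2}.
\end{proof}

We write $K^3(B_n)$ for the expression for $K^3$ in Lemma \ref{RR} with the sum restricted to indices $\leq n$. Since $K^3>0$, the packings leading from $B_n$ to $B$ cost less than $K^3(B_n)$ in total.

\begin{setup}{\bf The first equations.} Table A lists $c_w(m)$, with blanks for zeros. For an unlisted $w\geq\frac15$ and $m\leq16$, we have $c_w(m)=1$ if $m$ is the index of $w$, and $c_w(m)=0$ otherwise. For $m\leq10$ or $m=12$, the unlisted $w<\frac15$ contribute $t_m:=\sum_{7\leq r\leq m}\n1r$ to \eqref{closed}.
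\medskip

\centerline{\bf Table A}
{\scriptsize
$$\renewcommand{\arraystretch}{1.15}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|*{15}{c}}
w&\text{parents}&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
1/2&0/1,\,1/1&1&2&4&6&9&12&16&20&25&30&36&42&49&56&64\\
1/3&0/1,\,1/2& &1&1&2&3&4&5&7&8&10&12&14&16&19&21\\
1/4&0/1,\,1/3& & &1&1&1&2&3&3&4&5&6&7&8&9&11\\
1/5&0/1,\,1/4& & & &1&1&1&1&2&3&3&3&4&5&6&6\\
2/5&1/3,\,1/2& & & &1& &1&1&1&2&2&2&3&3&4&4\\
1/6&0/1,\,1/5& & & & &1&1&1&1&1&2&3&3&3&3&4\\
2/7&1/4,\,1/3& & & & & &1& & &1&1& &1&2&1&1\\
3/7&2/5,\,1/2& & & & & &1& &1& &1&1&1&2&1&2\\
3/8&1/3,\,2/5& & & & & & &1& & &1& &1&1& &2\\
2/9&1/5,\,1/4& & & & & & & &1& & & &1&1& & \\
4/9&3/7,\,1/2& & & & & & & &1& &1& &1& &1&1\\
3/10&2/7,\,1/3& & & & & & & & &1& & &1& & &1\\
3/11&1/4,\,2/7& & & & & & & & & &1& & & &1& \\
4/11&1/3,\,3/8& & & & & & & & & &1& & &1& & \\
5/11&4/9,\,1/2& & & & & & & & & &1& &1& &1& \\
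4/13&3/10,\,1/3& & & & & & & & & & & &1& & &1\\
6/13&5/11,\,1/2& & & & & & & & & & & &1& &1&
\end{array}$$}

Solving \eqref{closed} successively for $m=2,\dots,6$ gives
\begin{align}
\n12&=10\chi+5P_2-P_3,\tag{E2}\\
\n13&=5\chi-P_2+3P_3-P_4,\tag{E3}\\
\n14&=\chi-3P_2+P_3+2P_4-P_5,\tag{E4}\\
\n15+\n25&=2\chi-P_3+2P_5-P_6,\tag{E5}\\
\n15+\n16&=-3P_2-P_3+P_4+P_5+P_6-P_7.\tag{E6}
\end{align}
When $P_2=0$, substituting these in Lemma \ref{RR} gives
\begin{align}
\n27+\n37+\n16+t_7&=\chi-P_3+P_6+P_7-P_8,\tag{E7}\\
\n38+\n16+t_8&=-P_3-P_4+P_5+P_6+P_8-P_9,\tag{E8}\\
\n29+\n37+\n49+t_9&=\chi-2P_3+P_7+P_9-P_{10},\tag{E9}\\
\n27+\n3{10}+t_{10}&=-P_4-P_5+P_6+P_7+P_{10}-P_{11},\tag{E10}\\
\n37+\n5{12}+2\n16+t_{12}&=-3P_3-P_4+P_5+P_6+P_7+P_{12}-P_{13},\tag{E12}
\end{align}
and
\begin{equation}\label{V6}
60K^3(B_6)=\chi-2P_3-P_4+P_6+P_7-\n16.
\end{equation}
Relations of this kind go back to \cite[Section 3]{CC1}.
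\end{setup}

\begin{lem}\label{P2} If $\delta\geq7$, then $P_2=0$ and $\chi\geq1$.
\end{lem}
\begin{proof} If $P_2=1$, then $P_7\geq P_5$ and the right side of (E6) is negative. So $P_2=0$, and \eqref{R1} gives $6\chi\geq K^3>0$.
\end{proof}

\section{\bf Threefolds of general type with $\chi\leq1$}

\begin{thm}\label{chi1} If $\chi\leq1$, then $\delta\leq10$ and Theorem \ref{main1}(2) holds.
\end{thm}
\begin{proof} The data in Theorem \ref{main1}(2) give $K^3=\frac1{420}$ by \eqref{R1}. If $\delta\leq7$, then $K^3\geq\frac6{7\cdot8\cdot41}>\frac1{420}$ by Proposition \ref{geo}(3). So let $\delta\geq8$. Then $P_2=0$ and $\chi=1$ by Lemma \ref{P2}.

The function $\{x\}(1-\{x\})$ is even and subadditive, being a concave increasing function of the distance from $x$ to $\mathbb Z$. Hence $\phi_m+\phi_{m+1}\geq\phi_1$. Now \eqref{R1} and \eqref{R2} give $P_{m+2}-P_m>P_2-\chi=-1$, so $P_{m+2}\geq P_m$ for $m\geq2$, as in \cite[Lemma 3.2]{CC2}.

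Suppose $P_3=1$. Then $P_5=P_6=P_7=1$, and \eqref{V6} forces $P_4=0$. So $\n12=9$, $\n13=8$ and $\n25=2$, contrary to \eqref{child}. Thus $P_3=0$.

There are nine patterns $P_4P_5P_6P_7$ with $P_4\leq P_6$ and $P_5\leq P_7$. The pattern $0001$ violates (E6), the pattern $0111$ gives $\n15>\n14$, and $1010$ gives $\n16=1$ and $K^3(B_6)=0$. For the others, (E2)--(E6) give the table below. Its last column is $p=2-P_4+P_5+2P_6+2P_7-2\n16$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c|c}
&P_4P_5P_6P_7&B_6&K^3(B_6)&p\\ \hline
\text{a}&0000&3\times\frac12,\ 2\times\frac25,\ 2\times\frac13,\ \frac14&1/60&2\\
\text{b}&0010&5\times\frac12,\ 4\times\frac13,\ \frac15&1/30&4\\
\text{c}&0011&4\times\frac12,\ \frac25,\ 3\times\frac13,\ \frac14&1/20&6\\
\text{d}&0101&\frac12,\ 4\times\frac25,\ \frac13&1/30&5\\
\text{e}&1011&6\times\frac12,\ \frac13,\ 2\times\frac14,\ \frac15&1/30&5\\
\text{f}&1111&5\times\frac12,\ \frac25,\ \frac13,\ 2\times\frac15&1/30&6\\
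\text{g}&1111&4\times\frac12,\ 2\times\frac25,\ \frac14,\ \frac16&1/60&4
\end{array}$$
Only row g contains $\frac16$, and $\kappa(\frac17)=\frac1{42}>\frac1{60}$, so $\n17=0$ throughout. Adding (E7), (E8) and (E9) gives
$$P_{10}=p-\lambda,\qquad\lambda:=2\n37+\n27+\n38+\n29+\n49.$$
Each fraction of index $\geq7$ in $B$ is packed from copies of two consecutive terms of $\frac16,\frac15,\frac14,\frac13,\frac25,\frac12$. If a fraction of index $r_0$ absorbs copies of a neighbour of index $e$ until its index is $r$, the costs telescope to
\begin{equation}\label{chain}
\frac1{e^2}\Big(\frac1{r_0}-\frac1r\Big).
\end{equation}

(a) The costs of $\frac37,\frac27,\frac38$ are $\frac1{70},\frac1{84},\frac1{120}$, so at most one such packing occurs. After $\frac37$ the volume left is $\frac1{420}$, and after $\frac27$ it is $\frac1{210}$. Neither allows another packing. So $B$ has at most one fraction of index $\geq7$, and it is one of $\frac37,\frac27,\frac38,\frac4{11},\frac5{13}$. In every case $\sum r=26$ and $\sum\frac1r\geq\frac32+\frac15+\frac1{11}+\frac14>2$. This contradicts \ref{quoted}(d).

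(b) No packing is possible, so $K^3=\frac1{30}$ and $\lambda=0$.

(c) The fraction $\frac14$ absorbs copies of $\frac13$ and reaches an index $s\in\{4,7,10,13\}$. If $\frac25$ also absorbs copies of $\frac13$, reaching index $r$, then $K^3=\frac1{9r}+\frac1{9s}>\frac1{117}$. Otherwise $\frac25$ absorbs copies of $\frac12$, and $K^3=\frac1{4r}+\frac1{9s}-\frac1{36}$ with $r\leq13$ odd. At $(r,s)=(13,13),(13,10),(11,13)$ this equals $0,\frac1{390},\frac1{286}$. So $K^3\geq\frac1{390}$. In both cases $\lambda\leq4$.

(d) The fractions $\frac12$ and $\frac13$ absorb copies of $\frac25$. So $K^3=\frac1{25}(\frac1r+\frac1s)$ with $r+s\leq25$. Hence $K^3\geq\frac4{625}$, and $\lambda\leq3$.

(e) The fractions $\frac13$ and $\frac15$ absorb copies of $\frac14$. So $K^3=\frac1{16}(\frac1r+\frac1s)$ with $r+s\leq16$. Hence $K^3\geq\frac1{64}$, and $\lambda\leq2$.

(f) Either $\frac25$ absorbs $\frac13$ and $K^3=\frac1{40}$, or $K^3=\frac1{4r}-\frac1{60}$ with $r\leq13$. Hence $K^3\geq\frac1{390}$, and $\lambda\leq3$.

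(g) The only possible first packing gives $\frac37$ and leaves volume $\frac1{420}$, which allows no other. So $\lambda\leq2$, and either $K^3=\frac1{60}$ or $B$ is the basket of Theorem \ref{main1}(2).

In rows b--g we have $P_{10}=p-\lambda\geq2$, which finishes the proof.
\end{proof}

\section{\bf Threefolds of general type with $\chi>1$}

Until Theorem \ref{chi2} we assume that $\chi\geq2$ and $\delta\geq13$. Then $P_2=0$, and $(\mathrm{E10})+(\mathrm{E12})-(\mathrm{E7})$ gives the following variant of \cite[(3.14)]{CC1}:
\begin{multline}\label{J}
\chi+\n16+\n3{10}+\n5{12}+2P_3+2P_4+P_{11}+P_{13}\\
\leq P_6+P_7+P_8+P_{10}+P_{12}.
\end{multline}

\begin{lem} $P_3=P_4=\n16=0$.
\end{lem}
\begin{proof} If $P_3=1$, then $P_{11}\geq P_8$ and $P_{13}\geq P_{10}$. If $P_4=1$, then $P_{11}\geq P_7$, and $P_6=0$ by Lemma \ref{gcd}. Both contradict \eqref{J}. If $\n16>0$, then $\n15>0$, so (E6) gives $P_5=P_6=1$ and $P_7=0$. Then $P_{11}=1$ and $P_{13}\geq P_8$, and \eqref{J} fails again.
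\end{proof}

\begin{setup}{\bf Five more equations.} Now $[w]=0$ for all $w<\frac15$, and
\begin{gather*}
\n12=10\chi,\qquad\n13=5\chi,\qquad\n14=\chi-P_5,\\
\n15=P_5+P_6-P_7,\qquad\n25=2\chi+P_5-2P_6+P_7.
\end{gather*}
Let $R_m$ be equation \eqref{closed} with these five terms moved to the right. For $m=7,8,9,10,12$ it is (E$m$). For $m=11,13,14,15,16$ its right side is $P_m-P_{m+1}$ plus, respectively,
\begin{gather*}
2\chi+P_6+P_7,\qquad2\chi+2P_6+P_7,\qquad2\chi+P_6+2P_7,\\
\chi-P_5+2P_6+2P_7,\qquad2\chi+P_5+2P_6+2P_7.
\end{gather*}
Put
\begin{align*}
T&=\n5{11}+\n3{13}+\n4{13}+\n5{13}+\n6{13},\\
U&=\n3{11}+\n5{11}+\n6{13}+\n4{15}+\n7{15}.
\end{align*}
The five combinations
\begin{gather*}
R_{11}+R_{12}-R_7-R_8-R_9,\qquad R_{13}-R_8-R_9-R_{10},\\
R_{14}-2R_7-R_8,\qquad R_{15}-R_7,\qquad R_{15}+R_{16}-R_7-2R_8-2R_9-R_{10}
\end{gather*}
read as follows:
\begin{align}
\n3{11}+\n4{11}+\n5{11}+\n5{12}-\n29&=P_{10}+P_{11}-P_{13},\tag{E11}\\
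T&=\chi-P_7-P_8+P_{11}+P_{13}-P_{14},\tag{E13}\\
\n29+\n3{14}+\n4{11}+\n5{14}&=P_8+P_9+P_{14}-P_5-2P_6-P_{15},\tag{E14}\\
U+\n49&=P_6+P_7+P_8+P_{15}-P_5-P_{16},\tag{E15}\\
U+\n4{13}+\n5{16}+\n7{16}-2\n29&=P_{10}+P_{11}+P_{15}-P_5-P_8-P_{17}.\tag{E16}
\end{align}
The fractions $\frac37,\frac38,\frac5{12},\frac5{13}$ are children of $\frac25$. So \eqref{child}, (E8) and (E12) give
\begin{equation}\label{25}
0\leq\n5{13}\leq2\chi-P_5-4P_6-P_8+P_9-P_{12}+P_{13}.
\end{equation}
\end{setup}

\begin{lem}\label{upper} Put $W=P_8+P_9+2P_{12}+2P_{13}+4P_{14}-7P_5-7P_6-2P_7$. Then
\begin{equation}\label{W}
0<2520K^3\leq W-\n4{11}-\tfrac8{11}T.
\end{equation}
If $W=1$ and $\delta\leq18$, then $T=0$.
\end{lem}
\begin{proof} By \eqref{V6}, $2520K^3=42(\chi+P_6+P_7)-\sum2520\kappa(w)[w]$, where $w$ runs over indices $\geq7$. The equation
$$18(\mathrm{E7})+21(\mathrm{E8})+20(\mathrm{E9})+12(\mathrm{E10})+8(\mathrm{E11})-2(\mathrm{E12})+4(\mathrm{E13})$$
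has right side $42(\chi+P_6+P_7)-W$. Subtracting its left side from the sum gives
\begin{multline*}
2520K^3(B_{13})=W-2\n29-\tfrac2{11}\n3{11}-\tfrac{17}{11}\n4{11}-\tfrac8{11}\n5{11}\\
-\tfrac{18}{13}\n3{13}-\tfrac{32}{13}\n4{13}-\tfrac{11}{13}\n5{13}-\tfrac{688}{143}\n6{13}.
\end{multline*}
This implies \eqref{W}. If $W=1$ and $T\geq1$, then $K^3\leq\frac1{9240}$. But $\delta\leq18$ gives $K^3\geq\frac1{5472}$ by Proposition \ref{geo}(3).
\end{proof}

\begin{prop}\label{15} Let $\chi\geq2$ and $\delta\geq15$. Then $K^3\geq\frac1{1386}$ and $P_8=P_{12}=1$. Moreover, either $(P_{14},P_{15})=(1,2)$ or $(P_{15},P_{18},P_{21})=(1,2,1)$.
\end{prop}
\begin{proof} Each of $P_5,\dots,P_{14}$ is $0$ or $1$. We use \eqref{child} freely.
\medskip

{\bf Case I}: $P_7=1$ (impossible).

By (E6), $P_5+P_6\geq1$, so $W\leq1$. Then \eqref{W} forces
$$W=P_5+P_6=P_8=P_9=P_{12}=P_{13}=P_{14}=1,\qquad\n4{11}=0.$$
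Hence $\n15=\n29=0$, and the left side of (E14) vanishes. If $P_5=1$, this gives $P_{15}=2$. If $P_6=1$, Lemma \ref{gcd} gives $P_{18}\geq2$. So $T=0$ by Lemma \ref{upper}, and (E13) gives $\chi=2$, $P_{11}=0$. By (E11), $P_{10}=1$ and $\n5{12}=0$. Now (E12), (E7) and (E10) give in turn $\n37=2$, $\n27=P_6$ and $\n3{10}=P_6+1$. This contradicts $\n3{10}\leq\n27$.
\medskip

{\bf Case II}: $P_7=0$, $P_6=1$ (impossible).

Here $P_{12}=1$ and $P_{15}\geq P_9$. So (E14) forces $P_5=\n29=0$, $P_8=P_{14}=1$ and $P_{15}=P_9$. By (E13) and \eqref{25},
$$W=P_9+2P_{13},\quad T=\chi-2+P_{11}+P_{13},\quad\n5{13}\leq2\chi-6+P_9+P_{13}.$$

Suppose $P_{13}=0$. Then $W=P_9=1$, so $P_{18}\geq2$ by Lemma \ref{gcd} and $T=0$ by Lemma \ref{upper}. Thus $\chi=2$ and $\n5{13}<0$, which is absurd.

Suppose $P_{13}=1$. Then $\n49\leq\n37\leq1$ by (E12), so $\chi+P_9\leq3$ by (E9). Hence $\n5{13}\leq\chi-2$. Since $P_{17}\geq P_9=P_{15}$, (E16) gives $\n5{11}+\n4{13}+\n6{13}\leq P_{11}$. Finally $\n3{13}\leq\n29=0$. These add up to $T\leq\chi-2+P_{11}$, whereas $T=\chi-1+P_{11}$.
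\medskip

{\bf Case III}: $P_6=P_7=0$, $P_5=1$.

Here $P_{10}=1$ and $P_{13}\geq P_8$. So \eqref{J} forces
$$\chi=2,\qquad P_{12}=1,\qquad P_{13}=P_8,\qquad P_{11}=\n3{10}=\n5{12}=0.$$
As $\n14=\n15=1$, we have $\n27=\n29=0$. Since $P_{17}\geq P_{12}=1$, (E16) and (E14) give
$$1+P_8\leq P_{15}\leq P_8+P_9+P_{14}-1.$$
Thus $P_9=P_{14}=1$ and $W=3P_8$. It follows that $P_8=1$ and $P_{15}=2$. Now (E7)--(E9) give $\n37=\n38=\n49=1$. By (E11) no fraction of index $11$ occurs, and (E13) gives $\n5{13}=T=1$. So $B_{13}$ is No.~1 in Table B.
\medskip

{\bf Case IV}: $P_5=P_6=P_7=0$.

Here $\n15=\n29=0$. The right sides of (E10) and (E12) are at most $1$, so $\n3{10}=\n5{12}=0$. Thus $T=\n5{11}+\n5{13}+\n6{13}$, and (E7)--(E10) and (E12) become
\begin{gather*}
\n27=P_{10}-P_{11},\qquad\n37=P_{12}-P_{13},\qquad\n38=P_8-P_9,\\
\n49=P_8+P_9-P_{11},\qquad\chi=P_8+\n27+\n37.
\end{gather*}
If $\n37=0$, then $\chi\geq2$ gives $P_8=1$ and $P_{11}=0$, whence $\n49>\n37$. So $\n37=P_{12}=1$ and $P_{13}=0$. By (E11),
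$$P_{10}+P_{11}\leq\n27+\n38+\n49=P_{10}+2P_8-2P_{11},$$
so $P_{11}=0$. Then $\n38\geq0$ and $\n49\leq1$ give $P_9=0$. We now have
$$\chi=1+P_8+P_{10},\qquad\n3{11}+\n4{11}+\n5{11}=P_{10},\qquad T=1+P_{10}-P_{14}.$$
In particular $T\geq P_{10}$. If $P_8=0$, then $P_{10}=1$, while $\n38=\n49=0$ gives $T=0$. So $P_8=\n38=\n49=1$. If $\n4{11}>0$, then $P_{10}=1$, while $\n5{11}=\n5{13}=0$ again gives $T=0$. So $\n4{11}=0$.

Now (E14) gives $P_{15}=1+P_{14}$. Since $P_{16}\geq1$, (E15) gives
$$P_{10}+\n6{13}+\n4{15}\leq P_{14}.$$
Also $\n6{13}+\n4{15}\leq\n5{11}+\n3{11}=P_{10}$, so $\n6{13}=\n4{15}=0$. If $P_{10}=0$, then $\n5{13}=1-P_{14}$, and $B_{13}$ is No.~2 or No.~3. If $P_{10}=1$, then $P_{14}=T=1$. Either $\n5{11}=1$ or $\n3{11}=\n5{13}=1$, and $B_{13}$ is No.~4 or No.~5.
\medskip

\centerline{\bf Table B}
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|c}
\text{No.}&\chi&(P_{14},P_{15})&B_{13}&K^3(B_{13})\\ \hline
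1&2&(1,2)&3\times\frac12,\frac49,2\times\frac25,\frac5{13},3\times\frac13,\frac15&1/1170\\
2&2&(0,1)&4\times\frac12,\frac49,\frac25,\frac5{13},3\times\frac13,2\times\frac14&1/1170\\
3&2&(1,2)&4\times\frac12,\frac49,2\times\frac25,\frac38,3\times\frac13,2\times\frac14&1/360\\
4&3&(1,2)&6\times\frac12,\frac5{11},4\times\frac25,\frac38,4\times\frac13,\frac27,2\times\frac14&23/9240\\
5&3&(1,2)&7\times\frac12,\frac49,3\times\frac25,\frac5{13},4\times\frac13,\frac3{11},\frac14&61/25740
\end{array}$$

As $\n4{15}=0$, the only packings of index $\geq14$ available are those in which $\frac5{13}$ absorbs copies of $\frac25$. The first costs $\frac1{1170}$, so $B=B_{13}$ in Nos.~1--4. In No.~5, \eqref{chain} gives
$$K^3\geq\tfrac{61}{25740}-\tfrac1{25}\big(\tfrac1{13}-\tfrac1{28}\big)=\tfrac1{1386}.$$
In No.~2, \eqref{R2} gives $(P_{15},\dots,P_{21})=(1,1,0,2,0,2,1)$.
\end{proof}

\begin{thm}\label{chi2} Parts (1), (2) and (4) of Theorem \ref{main} hold when $\chi\geq2$.
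\end{thm}
\begin{proof} Proposition \ref{15} gives $\delta\leq18$. Part (4) follows from Proposition \ref{geo}(3) if $\delta\leq14$, since $\frac6{13\cdot14\cdot71}>\frac1{2640}$, and from Proposition \ref{15} otherwise.

Next we show $P_{24}\geq2$. This follows from Proposition \ref{geo}(1) if $\delta\leq11$, and is clear if $\delta=12$. For $\delta\geq13$ we have $P_4=0$, so by Lemma \ref{gcd} it holds whenever $P_8=P_{12}=1$. This covers $\delta\geq15$.

Let $\delta=13$. We may assume $P_{11}=0$, so that $P_5+P_6\leq1$. By (E11), $\n15\geq\n29>0$, hence $P_7=0$. Then \eqref{J} forces $P_8=P_{12}=1$.

Let $\delta=14$. By (E13) and \eqref{J}, $2\leq P_{14}\leq P_6+P_{10}+P_{12}$. As $P_{12}\geq P_6$, we get $P_{12}=1$. So we may assume $P_8=P_{10}=0$, and then $P_5=0$, $P_6=1$. If $P_9=1$, Lemma \ref{gcd} gives $P_{24}\geq P_{18}\geq2$. Suppose $P_9=0$. Since $P_{13}\geq P_7$, \eqref{J} gives $\chi=2$, $P_{11}=0$ and $P_{13}=P_7$. By \eqref{25}, $P_{13}=1$. Then $\n29\leq\n15=0$, while the right side of (E11) is $-1$. This is a contradiction.

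Finally we prove (1). By Proposition \ref{geo}(1) and (2), $P_m>0$ for all $m\geq2\delta$. This settles $\delta\leq13$. If $\delta=14$, then $P_{12}=1$, and Proposition \ref{geo}(2) supplies $P_{27}>0$. If $\delta=15$, the missing degrees $27,28,29$ are sums of the numbers $12,14,15$. Otherwise $P_m>0$ for $m=8,12,15,18,21$. Sums of these give $27,\dots,34$, and hence every $m\geq27$.
\end{proof}

\section{\bf Pluricanonical birationality}

The use of \ref{quoted}(b) below, with genus $2$ pencils treated separately, follows \cite{CC3,Ch}.

\begin{thm}\label{bir} Let $k\geq2$ and $P_k\geq2$. Then $\varphi_m$ is birational for
$$m>k+1+\sqrt{\tfrac43(k+1)(5k+6)}.$$
\end{thm}
\begin{proof} Keep the notation of \ref{pencil}. Since $k\geq2$, the square root is at least $\frac12(5k+6)$, so $m>\frac72k+4$. By Proposition \ref{geo}(1), $P_{m-k}>0$. Thus $\varphi_m$ separates general members of the pencil. By \eqref{onto}, it is enough to show that $|L_m|$ is birational on each component $F$ of $M$.
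\medskip

{\bf Case 1}. Only countably many irreducible curves $C\subset F$ have $N\cdot C\leq1$.

Put $L=(m-k-1)H$. Proposition \ref{geo}(3) gives $L^2>8$. For a curve $C$ through a very general point, Lemma \ref{surf}(i) gives $L\cdot C\geq2(m-k-1)/(k+1)>4$. So \ref{quoted}(b) applies.
\medskip

{\bf Case 2}. There are uncountably many such curves.

Then some numerical class on $F_0$ contains uncountably many irreducible curves $C_0$ with $K_{F_0}\cdot C_0\leq1$. In particular $C_0^2\geq0$. The Hodge index theorem and the parity of $C_0^2+K_{F_0}\cdot C_0$ give $K_{F_0}^2=C_0^2=1$ and $C_0\equiv K_{F_0}$. Hence $q(F_0)=0$, and two of these curves are linearly equivalent. They span a pencil with one simple base point, whose general member is smooth of genus $2$. Its strict transform $C\subset F$ moves in a linear pencil, and satisfies $N\cdot C=1$ and $N\equiv C+(\text{effective})$.

By Lemma \ref{surf}(i), $H\cdot C\geq\frac1{k+1}$. Apply Lemma \ref{surf}(iii) with $j=1$. For $n=3k+4$ we have $d\geq2$, so $H\cdot C\geq\frac4{3k+4}$. For $n=m$ we then have
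$$d\geq\frac{4(m-2k-2)}{3k+4}>2.$$
So $|K_F+C+\roundup Q|\preccurlyeq|L_m|$ embeds $C$. The divisor $Z$ in the proof of Lemma \ref{surf}(ii) can be kept fixed as $C$ moves, so this one system embeds every general $C$.

Finally, $m>3k+3$. Lemma \ref{surf}(ii) with $G=N+C$ and $j=2$, together with \eqref{two}, gives $|L_m|\succcurlyeq|C|$. Thus $|L_m|$ also separates the curves $C$, and is birational.
\end{proof}

\begin{setup}\label{end}{\bf Proof of the main theorems.} Theorems \ref{chi1} and \ref{chi2} give $\delta\leq18$, and $\delta\leq10$ if $\chi\leq1$. The bound in Theorem \ref{bir} increases with $k$. It is less than $69$ for $k=18$, as $2432<50^2$. It is less than $40$ for $k=10$, as $\frac{2464}3<29^2$. This proves Theorems \ref{main}(3) and \ref{main1}(1). Theorem \ref{main1}(2) is contained in Theorem \ref{chi1}. The rest of Theorem \ref{main} is Theorem \ref{chi2} if $\chi\geq2$, and follows from Theorem \ref{chi1} and Proposition \ref{geo}(1) if $\chi\leq1$.

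It remains to recover the equality clause of \cite[Theorem 1.1(4)]{CC2}. This says that $K^3=\frac1{2660}$ exactly when $P_2=0$ and $(\chi,B)$ is one of
\begin{gather*}
\big(3,\ \{9\times\tfrac12,\ 2\times\tfrac37,\ \tfrac7{19},\ 3\times\tfrac13,\ \tfrac3{10},\ \tfrac14,\ \tfrac15\}\big),\\
\big(2,\ \{2\times\tfrac12,\ 2\times\tfrac37,\ 2\times\tfrac25,\ \tfrac7{19},\ \tfrac14\}\big).
\end{gather*}
Both sets of data give $K^3=\frac1{2660}$ by \eqref{R1}. By Theorem \ref{main}(4), neither side of the equivalence ever occurs, so the clause holds. \qed
\end{setup}

\end{document}
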